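\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ext}{\R^3\setminus\overline\Omega}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[The fourth-root law for conductors]{Characterization of ellipsoids through the fourth-root law for charged conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Capacity, overdetermined problems, Brunn-Minkowski inequality, Gauss curvature, ellipsoids}
\subjclass[2020]{35N25, 31B20, 52A40, 53A15}

\begin{abstract}
If the equilibrium charge density of a bounded conductor in $\R^3$ with connected $C^2$ boundary is proportional to the fourth root of the Gauss curvature, then the conductor is an ellipsoid. If it is proportional to a higher power, then the conductor is a ball.
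\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded domain whose boundary $\Sigma$ is connected and of class $C^2$. Its \emph{capacitary potential} is the solution $u$ of
\begin{equation}\label{pb}
\left\{
\begin{array}{ll}
\Delta u=0&\text{in }\ext\,,\\[2pt]
u=1&\text{on }\Sigma\,,\\[2pt]
u(x)\to0&\text{as }|x|\to\infty\,,
\end{array}
\right.
\end{equation}
and its Newtonian capacity is
$$
\capa(\Omega)=\int_{\ext}|\nabla u|^2\,dx\,.
$$
When $\Omega$ is regarded as a conductor, the restriction of $|\nabla u|$ to $\Sigma$ is the density of the equilibrium charge.

Charge is commonly said to accumulate where the surface is most curved, and for ellipsoids this takes an exact form. If $\Omega=\{\sum x_i^2/a_i^2<1\}$, the charge density is a constant multiple of the distance $h=(\sum x_i^2/a_i^4)^{-1/2}$ from the center to the tangent plane, see \cite[Chapter VII]{Kellogg}. The Gauss curvature is $K=h^4/(a_1a_2a_3)^2$. Hence, for some $c>0$,
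\begin{equation}\label{law}
|\nabla u|=c\,K^{1/4}\quad\text{on }\Sigma\,.
\end{equation}
This \emph{fourth-root law} and its range of validity have been discussed in the physics literature since the papers of Liu \cite{Liu} and McAllister \cite{McA}. No such relation can hold for all conductors \cite{PC}, and the problem is to determine those for which it does.

In the plane much is known. Henrot and Philippin \cite{HPh} characterized ellipses by overdetermined problems of this kind, one of them for the electrostatic potential, using complex function theory. Cross \cite{Cross} classified the planar conductors whose charge density is a function of the curvature. In higher dimension, ellipsoids have been characterized by a similar boundary condition for the Monge-Amp\`ere equation \cite{BGNT}, where the problem is affine invariant. For \eqref{pb}, which is not, there are several conditions that single out balls: constant density \cite{Reichel}, bounds on the density in terms of the mean curvature \cite{AM}, and a condition involving the Gauss curvature and the support function \cite{CF}. To my knowledge, whether \eqref{law} forces $\Omega$ to be an ellipsoid has remained open, even among convex conductors. The next theorem answers this question.

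\begin{theorem}\label{mainthm}
Let $\Omega\subset\R^3$ be a bounded domain with connected boundary $\Sigma$ of class $C^2$, and let $u$ solve \eqref{pb}. Assume that
\begin{equation}\label{power}
|\nabla u|=c\,|K|^{\gamma}\quad\text{on }\Sigma
\end{equation}
for some $c>0$ and $\gamma\geq1/4$. Then $\Omega$ is an ellipsoid. If $\gamma>1/4$, then $\Omega$ is a ball.
\end{theorem}

No convexity, symmetry or closeness to an ellipsoid is assumed.

The strategy is borrowed from Salani \cite{Salani}, who proved in particular that a convex domain in $\R^3$ is a ball if $1/u$ is convex. His idea is that a concavity property of the potential, combined with an exact formula along its level sets, yields an estimate opposite to the Brunn-Minkowski inequality for capacity, so that equality must hold. In \cite{Salani} the inequality is applied to two level sets, which are then homothetic, and this happens only for balls. To detect ellipsoids I apply it in another direction: the support function of $\Omega$ is perturbed by $\sqrt K/|\nabla u|$, which for an ellipsoid amounts to a dilation. The three ingredients of the argument become:\\
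- Borell's Brunn-Minkowski inequality \cite{Borell}, in infinitesimal form (Lemma \ref{lemBM});\\
- an exact formula for the variation of the Gauss curvature across the level sets of $u$ (Lemma \ref{lemK});\\
- in the role of the concavity property, the superharmonicity of $\sqrt K$, due to Ma and Zhang \cite{MZ}, together with its equality case (Lemma \ref{lemMZ}).
\medskip

Together they give a sharp inequality, valid for every smooth conductor of positive curvature. It says that, on average, the charge density grows at most like the fourth root of the curvature. Below, $A$ is the shape operator of $\Sigma$ and $\nabla_\Sigma$ is the tangential gradient.

\begin{theorem}\label{secondthm}
Let $\Omega\subset\R^3$ be a bounded convex domain with $C^\infty$ boundary $\Sigma$ and $K>0$ on $\Sigma$, and let $u$ solve \eqref{pb}. Then
\begin{equation}\label{ineq}
\int_\Sigma\big\langle A^{-1}\nabla_\Sigma K,\nabla_\Sigma\log|\nabla u|\big\rangle\,dS
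\;\leq\;\frac14\int_\Sigma\big\langle A^{-1}\nabla_\Sigma K,\nabla_\Sigma\log K\big\rangle\,dS\,,
\end{equation}
and equality holds if and only if $\Omega$ is an ellipsoid.
\end{theorem}

A pointwise consequence is the following.

\begin{corollary}\label{cor}
Let $\Omega$ be as in Theorem \ref{secondthm}. If $\Omega$ is not an ellipsoid, there are $x,y\in\Sigma$ such that
$$
K(x)<K(y)\qquad\text{and}\qquad\frac{|\nabla u(y)|}{|\nabla u(x)|}<\left(\frac{K(y)}{K(x)}\right)^{1/4}.
$$
In particular, if $|\nabla u|=F(K)$ on $\Sigma$ and $s^{-1/4}F(s)$ is nondecreasing, then $\Omega$ is an ellipsoid.
\end{corollary}

Theorem \ref{mainthm} does not extend to all positive exponents.

\begin{proposition}\label{prop}
There are exponents $\gamma$ arbitrarily close to $1/5$ for which \eqref{power} holds on a smooth bounded convex domain that is not an ellipsoid.
\end{proposition}

The proof of Theorem \ref{secondthm} rests on a cancellation that is special to $\R^3$. The analogous question for the law $|\nabla u|=cK^{1/(n+1)}$ in $\R^n$, $n\geq4$, is not settled here.
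\medskip

Section 2 fixes the notation and establishes the three ingredients. Theorem \ref{secondthm} and its corollary are proved in Section 3, Theorem \ref{mainthm} in Section 4, and Proposition \ref{prop} in Section 5.

\section{Preliminaries}

\subsection{Basic notation.}
Throughout this section $\Omega$ is a bounded convex domain with $C^\infty$ boundary $\Sigma$ of positive Gauss curvature. Then $u$ is smooth up to $\Sigma$, and $\nabla u\neq0$ on $\Sigma$ by Hopf's lemma. By classical results of Gabriel and Lewis \cite{Gabriel,Lewis} (see also \cite{Korevaar,CoSa}), $u$ has no critical points in $\ext$, and each level set $\{u=t\}$, $0<t<1$, is a closed convex surface with positive principal curvatures.

In $\R^3\setminus\Omega$ we set
$$
g=|\nabla u|\,,\qquad \nu=-\frac{\nabla u}{g}\,,
$$
so that $\nu$ is the outer unit normal to the level surfaces. Their shape operator $A$ is the restriction of $D\nu$ to the tangent plane, and it is positive definite. We put $H=\tr A$ and $K=\det A$. Thus $g$, $H$ and $K$ are smooth positive functions on the whole of $\R^3\setminus\Omega$. Since $\dv(g\nu)=0$, we have
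\begin{equation}\label{dg}
D^2u\,\nu=-\nabla g\,,\qquad\partial_\nu g=-Hg\,.
\end{equation}

For smooth functions on $\Sigma$ we write
$$
Q(f_1,f_2)=\langle A^{-1}\nabla_\Sigma f_1,\nabla_\Sigma f_2\rangle\,,\qquad Q(f)=Q(f,f)\geq0\,.
$$
The area element is omitted from integrals over $\Sigma$. Subscripts on $u$ denote partial derivatives. For matrices, $\langle S,B\rangle=\tr(S^TB)$ and $|S|^2=\langle S,S\rangle$.

\subsection{Ingredient 1: the infinitesimal Brunn-Minkowski inequality.}
In $\R^3$ capacity is homogeneous of degree one, and Borell's inequality reads as follows.

\begin{theorem}[\cite{Borell}]\label{thmBorell}
If $\Omega_0,\Omega_1\subset\R^3$ are bounded convex domains and $\lambda\in[0,1]$, then
$$
\capa\big((1-\lambda)\Omega_0+\lambda\Omega_1\big)\geq(1-\lambda)\capa(\Omega_0)+\lambda\capa(\Omega_1)\,.
$$
\end{theorem}

We need the inequality obtained by differentiating it twice. This procedure is well known: see \cite{Jerison} for capacity, \cite{Colesanti} for volume, and \cite{IM} for its use in uniqueness problems. The computation is included in order to have the formula in a convenient form.

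\begin{lemma}\label{lemBM}
Let $\phi\in C^\infty(\Sigma)$, and let $\psi$ be the harmonic function in $\ext$ that equals $g\phi$ on $\Sigma$ and vanishes at infinity. Then
\begin{equation}\label{localBM}
-2\int_\Sigma\psi\,\partial_\nu\psi\;\leq\;\int_\Sigma g^2\big(H\phi^2+Q(\phi)\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Consider on $\Sigma$ the vector field $V=\phi\,\nu+A^{-1}\nabla_\Sigma\phi$. For small $|s|$, the surface $\Sigma_s=\{x+sV(x):x\in\Sigma\}$ is smooth, has positive curvature, and bounds a convex domain $\Omega_s$. For every tangent vector $X$,
$$
\langle D_XV,\nu\rangle=\langle\nabla_\Sigma\phi,X\rangle-\langle A^{-1}\nabla_\Sigma\phi,AX\rangle=0\,.
$$
So the outer normal to $\Sigma_s$ at $x+sV(x)$ is $\nu(x)$, and the support function of $\Omega_s$ in the direction $\nu(x)$ equals $\langle x,\nu(x)\rangle+s\phi(x)$. This is affine in $s$. By Theorem \ref{thmBorell}, the function $C(s)=\capa(\Omega_s)$ is therefore concave.

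Let $u^s$ be the potential of $\Omega_s$, let $J_s$ be the Jacobian of the map $x\mapsto x+sV(x)$ on $\Sigma$, and put
$$
g_s(x)=|\nabla u^s(x+sV(x))|=-\big\langle\nabla u^s(x+sV(x)),\nu(x)\big\rangle\,.
$$
By the standard theory of domain variations (see \cite{Jerison} and \cite[Chapter 5]{HPi}), these quantities depend smoothly on $s$, and Hadamard's formula gives
$$
C'(s)=\int_\Sigma\phi\,g_s^2\,J_s\,.
$$
Denote by a dot the derivative at $s=0$. The function $\dot u$ is harmonic, vanishes at infinity, and equals $-\langle\nabla u,V\rangle=g\phi$ on $\Sigma$. Hence $\dot u=\psi$. Using \eqref{dg} we find
$$
\dot g=-\partial_\nu\psi+\langle\nabla g,V\rangle=-\partial_\nu\psi-Hg\phi+Q(g,\phi)\,,
$$
while
$$
\dot J=\dv_\Sigma V=H\phi+\dv_\Sigma(A^{-1}\nabla_\Sigma\phi)\,.
$$
After an integration by parts,
\begin{align*}
C''(0)&=\int_\Sigma\big(2g\phi\,\dot g+g^2\phi\,\dot J\big)\\
&=\int_\Sigma\big(-2\psi\,\partial_\nu\psi-Hg^2\phi^2+2g\phi\,Q(g,\phi)-Q(g^2\phi,\phi)\big)\\
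&=-2\int_\Sigma\psi\,\partial_\nu\psi-\int_\Sigma g^2\big(H\phi^2+Q(\phi)\big)\,.
\end{align*}
Since $C''(0)\leq0$, the lemma follows.
\end{proof}

\subsection{Ingredient 2: the variation of the Gauss curvature across the level sets.}

\begin{lemma}\label{lemK}
We have
\begin{equation}\label{fluxK}
-\int_\Sigma\partial_\nu K=\int_\Sigma K\big(H+Q(\log g)\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
As $s$ increases, the surfaces $\{u=1-s\}$ move outwards with normal speed $f=1/g$. Under such a motion the shape operator evolves by $\partial_sA=-\nabla^2_\Sigma f-fA^2$. Therefore
$$
f\,\partial_\nu K=K\tr(A^{-1}\partial_sA)=-K\tr(A^{-1}\nabla_\Sigma^2f)-fKH\,.
$$
The tensor $KA^{-1}$ is the cofactor of $A$, and it is divergence free by the Codazzi equations. Multiplying by $g$ and integrating by parts, we obtain
$$
-\int_\Sigma\partial_\nu K=\int_\Sigma KH-\int_\Sigma K\,Q(g,1/g)\,.
$$
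Finally, $-Q(g,1/g)=Q(\log g)$.
\end{proof}

\subsection{Ingredient 3: the superharmonicity of $\sqrt K$.}
The first assertion of the next lemma is the three-dimensional case of the theorem of Ma and Zhang \cite{MZ}. Since we need to know when equality occurs, I give a complete proof. It uses the following classical theorem of Maschke, Pick and Berwald (see \cite{NP} or \cite[Chapter IV]{NS}).

\begin{theorem}\label{thmMPB}
Let $S\subset\R^3$ be a connected smooth surface with nonvanishing Gauss curvature. Near each of its points, write $S$ as the graph of a function $\varphi$ over the tangent plane. If at every point the cubic form $D^3\varphi(X,X,X)$ is divisible by the quadratic form $D^2\varphi(X,X)$, then $S$ is contained in a quadric.
\end{theorem}

\begin{lemma}\label{lemMZ}
The function $\sqrt K$ is superharmonic in $\ext$. If it is harmonic, then $\Omega$ is an ellipsoid.
\end{lemma}

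\begin{proof}
Consider the $4\times4$ matrix
$$
M=\begin{pmatrix}D^2u&\nabla u\\ \nabla u^T&0\end{pmatrix},\qquad\text{for which}\quad\det M=-g^4K\,.
$$
Its entries are harmonic, so
\begin{equation}\label{logdet}
\begin{gathered}
\partial_\ell\log|\det M|=\tr(M^{-1}\partial_\ell M)\,,\\
\Delta\log|\det M|=-\sum_{\ell=1}^3\tr\big((M^{-1}\partial_\ell M)^2\big)\,.
\end{gathered}
\end{equation}
We compute at a fixed point $x_0\in\R^3\setminus\Omega$. The indices $i,j,m$ range over $\{1,2\}$ and $\ell$ ranges over $\{1,2,3\}$. Multiplying $u$ by a positive constant does not change $K$. So, after a rotation, we may assume that at $x_0$
$$
\nabla u=e_3\,,\qquad u_{ij}=-k_i\delta_{ij}\,,\qquad u_{33}=k_1+k_2=H\,,
$$
where $k_1,k_2>0$ are the principal curvatures and $A=\operatorname{diag}(k_1,k_2)$. Put
$$
\beta_i=u_{i3}\,,\qquad z_i=\frac{\beta_i}{\sqrt{k_i}}\,,\qquad\tau=H+|z|^2\,.
$$
Then
\begin{equation}\label{logg}
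\nabla\log g=(\beta_1,\beta_2,H)\,,\qquad\Delta\log g=|D^2u|^2-2|\nabla g|^2=|A|^2-H^2\,.
\end{equation}
A direct multiplication shows that
$$
M^{-1}=\begin{pmatrix}N&y\\ y^T&-\tau\end{pmatrix},\quad
N=-\operatorname{diag}\Big(\frac1{k_1},\frac1{k_2},0\Big),\quad
y=\Big(\frac{\beta_1}{k_1},\frac{\beta_2}{k_2},1\Big)^T.
$$
In particular $N\nabla u_\ell=e_\ell-\delta_{\ell3}\,y$ and $\langle y,\nabla u_\ell\rangle=\tau\delta_{\ell3}$, whence
$$
M^{-1}\partial_\ell M=\begin{pmatrix}ND^2u_\ell+y\,\nabla u_\ell^T&e_\ell-\delta_{\ell3}\,y\\ y^TD^2u_\ell-\tau\nabla u_\ell^T&\tau\delta_{\ell3}\end{pmatrix}.
$$
Let $S_\ell$ be the symmetric $2\times2$ matrix with entries $-u_{ij\ell}/\sqrt{k_ik_j}$. Then $\tr(ND^2u_\ell)=\tr S_\ell$ and $\tr\big((ND^2u_\ell)^2\big)=|S_\ell|^2$, so that
\begin{align*}
\tr(M^{-1}\partial_\ell M)&=\tr S_\ell+2\tau\delta_{\ell3}\,,\\
\tr\big((M^{-1}\partial_\ell M)^2\big)&=|S_\ell|^2+4\,y^TD^2u_\ell\,(e_\ell-\delta_{\ell3}\,y)-2\tau u_{\ell\ell}+4\tau^2\delta_{\ell3}\,.
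\end{align*}
We sum the second identity over $\ell$, using $\Delta u=0$ and $\sum_\ell D^2u_\ell\,e_\ell=\nabla\Delta u=0$. Since $\log K=\log|\det M|-4\log g$, formulas \eqref{logdet} and \eqref{logg} give
\begin{equation}\label{gradK}
\partial_j\log K=\tr S_j-4\beta_j\,,\qquad\partial_3\log K=\tr S_3-2(H-|z|^2)\,,
\end{equation}
\begin{equation}\label{lapK}
\Delta\log K=-\sum_\ell|S_\ell|^2+4\,y^TD^2u_3\,y-4\big(\tau^2+|A|^2-H^2\big)\,.
\end{equation}

The right-hand side of \eqref{lapK} is minus a sum of squares. To see this, define the $2\times2$ matrices
$$
B_j=\sqrt{k_j}\,(e_j\otimes z+z\otimes e_j)\,,\qquad B_3=A-z\otimes z\,.
$$
Because $u_{333}=-\sum_ju_{jj3}$ and $u_{i33}=-\sum_ju_{ijj}$, we have
$$
u_{333}+\sum_{i,j}y_iy_ju_{ij3}=\langle S_3,B_3\rangle\,,\qquad 2\sum_iy_iu_{i33}=\sum_j\langle S_j,B_j\rangle\,.
$$
Adding these identities gives $y^TD^2u_3\,y=\sum_\ell\langle S_\ell,B_\ell\rangle$. Moreover
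$$
\sum_\ell|B_\ell|^2=\big(2H|z|^2+2|\beta|^2\big)+\big(|A|^2-2|\beta|^2+|z|^4\big)=\tau^2+|A|^2-H^2\,,
$$
while $\tr B_j=2\beta_j$ and $\tr B_3=H-|z|^2$. With $T_\ell=S_\ell-2B_\ell$, formulas \eqref{gradK} and \eqref{lapK} thus become
$$
\partial_\ell\log K=\tr T_\ell\,,\qquad\Delta\log K=-\sum_\ell|T_\ell|^2\,.
$$
Consequently
\begin{equation}\label{sos}
\Delta\sqrt K=\frac{\sqrt K}2\Big(\Delta\log K+\frac12|\nabla\log K|^2\Big)
=-\frac{\sqrt K}2\sum_\ell\Big|T_\ell-\frac{\tr T_\ell}2\,I\Big|^2\leq0\,.
\end{equation}

Assume now that $\sqrt K$ is harmonic, and take $x_0\in\Sigma$. By continuity $\Delta\sqrt K(x_0)=0$, so \eqref{sos} gives $T_j=\lambda_jI$ for some numbers $\lambda_1,\lambda_2$. Explicitly,
$$
-u_{imj}=\lambda_jk_i\delta_{im}+2k_j(\delta_{ij}\beta_m+\delta_{mj}\beta_i)\,.
$$
Hence, for every tangent vector $X$,
$$
-D^3u(X,X,X)=\langle AX,X\rangle\,\langle\lambda+4\beta,X\rangle\,.
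$$
Write $\Sigma$ near $x_0$ as a graph $x_3=\varphi(x_1,x_2)$. Differentiating the identity $u(x_1,x_2,\varphi)=\text{const}$ at $x_0$, we get $D^2\varphi=A$ and
$$
D^3\varphi(X,X,X)=-D^3u(X,X,X)-3\langle\beta,X\rangle\langle AX,X\rangle=\langle AX,X\rangle\,\langle\lambda+\beta,X\rangle\,.
$$
By Theorem \ref{thmMPB}, $\Sigma$ lies on a quadric. Being a closed convex surface, it is an ellipsoid.
\end{proof}

\section{Proof of Theorem \ref{secondthm}}
Set $\Phi=\sqrt K$ in $\R^3\setminus\Omega$. Let $\psi$ be the harmonic function in $\ext$ that equals $\Phi$ on $\Sigma$ and vanishes at infinity.

By Lemma \ref{lemMZ}, the difference $\Phi-\psi$ is superharmonic. It vanishes on $\Sigma$, and its lower limit at infinity is nonnegative because $\Phi>0$. Hence $\Phi\geq\psi$. By the strong maximum principle and Hopf's lemma,
\begin{equation}\label{alt}
\text{either}\quad\Phi\equiv\psi\,,\qquad\text{or}\quad\partial_\nu\Phi>\partial_\nu\psi\ \text{ everywhere on }\Sigma\,.
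\end{equation}
In both cases Lemma \ref{lemK} yields the lower bound
\begin{equation}\label{lower}
\int_\Sigma K\big(H+Q(\log g)\big)=-2\int_\Sigma\Phi\,\partial_\nu\Phi\;\leq\;-2\int_\Sigma\psi\,\partial_\nu\psi\,.
\end{equation}

The Brunn-Minkowski inequality bounds the same quantity from above. Choose
$$
\phi=\frac{\sqrt K}{g}
$$
in Lemma \ref{lemBM}. Then $g\phi=\psi$ and $g^2\phi^2=K$ on $\Sigma$, and \eqref{localBM} reads
\begin{equation}\label{upper}
-2\int_\Sigma\psi\,\partial_\nu\psi\;\leq\;\int_\Sigma K\big(H+Q(\log\phi)\big)\,.
\end{equation}
When \eqref{lower} and \eqref{upper} are combined, the terms containing $H$ cancel and we are left with
\begin{equation}\label{squeeze}
\int_\Sigma K\big(Q(\log\phi)-Q(\log g)\big)\geq0\,.
\end{equation}
Since $\log\phi=\frac12\log K-\log g$, the integrand equals
$$
K\Big(\frac14\,Q(\log K)-Q(\log K,\log g)\Big)=\frac14\,Q(K,\log K)-Q(K,\log g)\,.
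$$
So \eqref{squeeze} is exactly \eqref{ineq}.

If equality holds in \eqref{ineq}, it holds in both \eqref{lower} and \eqref{upper}. Equality in \eqref{lower} rules out the second alternative in \eqref{alt}. Hence $\sqrt K$ is harmonic, and $\Omega$ is an ellipsoid by Lemma \ref{lemMZ}. Conversely, ellipsoids satisfy \eqref{law}, which makes the two integrands in \eqref{ineq} equal. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
If $\Omega$ is not an ellipsoid, then \eqref{ineq} is strict. So there is $x\in\Sigma$ at which
$$
Q\big(K,\log(K/g^4)\big)>0\,.
$$
In particular $\nabla_\Sigma K(x)\neq0$, and hence $Q(K)>0$ at $x$. Both $K$ and $K/g^4$ therefore have positive derivative at $x$ along the tangent vector $A^{-1}\nabla_\Sigma K$. Any point $y$ sufficiently close to $x$, on a curve leaving $x$ in that direction, has the required properties. If $g=F(K)$, the two inequalities say that $s^{-1/4}F(s)$ is smaller at $K(y)$ than at $K(x)<K(y)$. This proves the last assertion.
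\end{proof}

\section{Proof of Theorem \ref{mainthm}}
We first check that \eqref{power}, with any $\gamma>0$, forces $\Omega$ to satisfy the assumptions of Theorem \ref{secondthm}.

Since $\Sigma$ is of class $C^2$, the potential is of class $C^{1,\alpha}$ up to $\Sigma$ for every $\alpha\in(0,1)$, and $g=|\nabla u|>0$ on $\Sigma$ by Hopf's lemma. By \eqref{power}, $K$ never vanishes on $\Sigma$. It is positive at a point of $\Sigma$ farthest from the origin, and $\Sigma$ is connected, so $K>0$ everywhere. By Hadamard's theorem on ovaloids, $\Omega$ is convex.

Locally, $\Sigma$ is then the graph of a $C^2$ function $\varphi$ with positive definite Hessian, which solves
\begin{equation}\label{MA}
\det D^2\varphi=(1+|\nabla\varphi|^2)^2\,\big(g(x',\varphi(x'))/c\big)^{1/\gamma}\,.
\end{equation}
The right-hand side is positive and of class $C^{0,\alpha}$. Strictly convex solutions of the Monge-Amp\`ere equation with such a right-hand side are locally of class $C^{2,\alpha}$ \cite{Caffarelli}, so $\Sigma\in C^{2,\alpha}$. Suppose that $\Sigma\in C^{k,\alpha}$ for some $k\geq2$. Schauder estimates for \eqref{pb} give $g\in C^{k-1,\alpha}(\Sigma)$. Schauder estimates for the equation obtained by differentiating \eqref{MA} then give $\Sigma\in C^{k+1,\alpha}$. By induction, $\Sigma$ is of class $C^\infty$.

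Now let $\gamma\geq1/4$. By \eqref{power} we have $\nabla_\Sigma\log g=\gamma\nabla_\Sigma\log K$, and \eqref{ineq} becomes
$$
\Big(\gamma-\frac14\Big)\int_\Sigma\frac{Q(K)}{K}\leq0\,.
$$
The left-hand side is nonnegative, so equality holds in \eqref{ineq}. By Theorem \ref{secondthm}, $\Omega$ is an ellipsoid.

If $\gamma>1/4$, we also obtain $Q(K)\equiv0$, so $K$ is constant on $\Sigma$. At the endpoints of the $i$-th axis of the ellipsoid, $K=a_i^4/(a_1a_2a_3)^2$. Hence $a_1=a_2=a_3$, and $\Omega$ is a ball. \qed

\section{Proof of Proposition \ref{prop}}
The examples are obtained by bifurcation from the unit ball. Let $G$ be the symmetry group of the regular tetrahedron, generated by the permutations of the coordinates and the changes of sign of two coordinates. There is no nonzero $G$-invariant spherical harmonic of degree $1$ or $2$, and those of degree $3$ are the multiples of $Y=x_1x_2x_3$.

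Fix $\alpha\in(0,1)$. For $m=0,2$, let $X^m$ be the space of $G$-invariant functions in $C^{m,\alpha}(S^2)$ with zero mean. For small $\rho\in X^2$, the surface $\{(1+\rho(\theta))\theta:\theta\in S^2\}$ has positive curvature and bounds a convex domain $\Omega_\rho$. Let $g_\rho$ and $K_\rho$ be its charge density and its Gauss curvature, as functions of $\theta$. Define
$$
\mathcal F(\gamma,\rho)=\Pi\big(\log g_\rho-\gamma\log K_\rho\big)\in X^0\,,
$$
where $\Pi$ subtracts the mean value. By Schauder theory, $\mathcal F$ is smooth near $\R\times\{0\}$. Clearly $\mathcal F(\gamma,0)=0$, and $\mathcal F(\gamma,\rho)=0$ if and only if $\Omega_\rho$ satisfies \eqref{power} for some $c>0$.

If $\rho=\varepsilon Y_k$, with $Y_k$ a spherical harmonic of degree $k$, then to first order in $\varepsilon$ the potential is $r^{-1}+\varepsilon\,r^{-k-1}Y_k$, and
$$
\log g_\rho=\varepsilon(k-1)Y_k\,,\qquad\log K_\rho=\varepsilon(k-1)(k+2)Y_k\,.
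$$
Thus $L_\gamma=D_\rho\mathcal F(\gamma,0)$ acts on harmonics of degree $k$ as multiplication by
$$
(k-1)\big(1-\gamma(k+2)\big)\,.
$$
For $\gamma>0$, the operator $L_\gamma:X^2\to X^0$ is a compact perturbation of $\gamma\Delta_{S^2}$, hence Fredholm of index zero. It is also symmetric in $L^2(S^2)$. Therefore the kernel of $L_{1/5}$ is spanned by $Y$, and its range consists of the functions in $X^0$ orthogonal to $Y$. Finally, $\partial_\gamma L_\gamma Y=-10\,Y$ does not belong to this range.

The theorem of Crandall and Rabinowitz on bifurcation from a simple eigenvalue \cite{CR} now provides a continuous curve $s\mapsto(\gamma(s),\rho(s))$ of zeros of $\mathcal F$, with $\gamma(0)=1/5$ and $\rho(s)=sY+o(s)$. The domains $\Omega_{\rho(s)}$ are smooth, by the first part of Section 4. A $G$-invariant ellipsoid is a ball centered at the origin, so for small $s\neq0$ these domains are not ellipsoids. \qed

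\end{document}
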